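\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Gain}{\mathcal G}
\newcommand{\Loss}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}

\title{\bfseries\boldmath A short proof of sharpness for weighted
Triebel--Lizorkin Hardy inequalities with $p<q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two-weight fractional difference energies with exponents $1<p<q$,
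Cao, Jin, Tang and Zhu found intervals of weights on which the best Hardy
constant is the one predicted by a homogeneous power. We give a short,
self-contained proof of their theorem. Outward and inward logarithmic
displacements are estimated separately, as a gain and a loss. One
tangent-line inequality compares the two, and no strict or quantitative
form of it is needed. A single absorption argument then covers all
exponents and all signs of $D=d+2\beta-sp$. The proof also gives sharpness
on both sides of the zero-constant weight for every $D$, beyond the
optimized scalar endpoint when $q<2$, and beyond a larger explicit
endpoint when $q>2p$.
\end{abstract}

\section{Introduction}

Scaling singles out a power of $|x|$ in a weighted fractional Hardy
inequality, and this power suggests a value for the best constant. For
difference energies with inner exponent $p$ and outer exponent $q\le p$,
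Kijaczko~\cite{Kij} showed that the suggested value is correct. For $p<q$,
Cao, Jin, Tang and Zhu~\cite{CJTZ} showed that it is correct on an interval
of weights and too large near the ends of the admissible range.

We give a simpler proof of their sharpness theorem
\cite[Theorems~1.1 and~1.2]{CJTZ}, in a somewhat stronger form. The tools
are convexity in one variable and the inequalities of H\"older and
Minkowski. No result of the cited papers is assumed.

\subsection{The quotient and the candidate constant}

Throughout,
\begin{equation}\label{eq:parameters}
 d\ge2,\qquad 0<s<1,\qquad 1<p<q<\infty,\qquad -d<\beta<sp.
\end{equation}
The energy, the denominator and the best constant are
\begin{align*}
 \E[u]&=\int_{\R^d}|x|^\alpha\left(\int_{\R^d}
 \frac{|u(x)-u(y)|^p|y|^\beta}{|x-y|^{d+sp}}\dd y\right)^{q/p}\dd x,\\
 \Pp[u]&=\int_{\R^d}|u(x)|^q|x|^{\alpha+q\beta/p-sq}\dd x,
 \qquad
 H_{\alpha,\beta}=\inf_{0\ne u\in C_c^\infty(\R^d\setminus\{0\})}
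 \frac{\E[u]}{\Pp[u]}.
\end{align*}
As in~\cite{CJTZ}, we write
\[
 m=q-p,\qquad D=d+2\beta-sp,\qquad \alpha_H=sq-d-q\beta/p,\qquad
 \alpha=\alpha_H+qa.
\]
We call $a$ \emph{admissible} if $-d<\beta-pa<sp$, that is, if
$-d<\alpha<sq+d(q/p-1)$. In terms of $D$, the conditions on $\beta$ and $a$
read
\[
 |D|<d+sp,\qquad |D-2pa|<d+sp.
\]
In particular, every $a$ between $0$ and $D/p$ is admissible. The candidate
constant associated with $|x|^{-a}$ is $J_{a,\beta}^{q/p}$, where
\begin{equation}\label{eq:J}
 J_{a,\beta}=\int_{\R^d}
 \frac{\bigl|1-|z|^{-a}\bigr|^p|z|^\beta}{|e_1-z|^{d+sp}}\dd z,
 \qquad e_1=(1,0,\dots,0).
\end{equation}

\subsection{The sharpness interval}

For $0<\vartheta<1$ put
\begin{equation}\label{eq:bpq}
 b_{p,q}(\vartheta)
 =\frac{q\bigl((1-\vartheta)^{1-p}-1\bigr)+m\vartheta}{p}
 >(q-1)\vartheta,
\end{equation}
where the lower bound is Bernoulli's inequality. Define
\begin{equation}\label{eq:nu}
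 \nu=\begin{cases}
 \displaystyle\max_{0<\vartheta<1}
 \frac{\log b_{p,q}(\vartheta)}{\log\vartheta},&q<2,\\[3mm]
 \max\{1,m/p\},&q\ge2.
 \end{cases}
\end{equation}
The first maximum exists and exceeds one. Indeed, as $\vartheta\downarrow0$
we have $b_{p,q}(\vartheta)/\vartheta\to q-1<1$, so the quotient tends to
$1$ from above, while it tends to $-\infty$ as $\vartheta\uparrow1$.

\begin{theorem}[Sharpness for all exponents and all signs of $D$]
\label{thm:main}
Under \eqref{eq:parameters}, there is $\eta=\eta(d,s,p,q,\beta)>0$ such that
every $a$ with
\begin{equation}\label{eq:interval}
 \frac{\min\{D,0\}}{p+\nu}-\eta\le a\le\frac{\max\{D,0\}}{p+\nu}+\eta
\end{equation}
is admissible and satisfies
\[
 H_{\alpha_H+qa,\beta}=J_{a,\beta}^{q/p}.
\]
\end{theorem}

When $D>0$, this says that $\E[u]\ge J_{a,\beta}^{q/p}\Pp[u]$ holds with the
best constant for
\begin{equation}\label{eq:alpha-interval}
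 \alpha_H-\varepsilon\le\alpha\le\alpha_H+\frac{qD}{p+\nu}+\varepsilon,
 \qquad\varepsilon=q\eta.
\end{equation}

\paragraph{Relation to the earlier intervals.}
Theorem~1.1 of~\cite{CJTZ} asserts sharpness for $|a|\le\eta$ if $D=0$, and
for $0\le(\operatorname{sgn}D)a\le|D|/(p+n_{p,q})+\eta$ if $D\ne0$. The
exponent $n_{p,q}$ compares with $\nu$ as follows, where
$\vartheta_*=1-2^{-1/(p-1)}$.
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
 &$q<2$&$2\le q\le2p$&$q>2p$\\
\midrule
$n_{p,q}$&$1+\log(q-1)/\log\vartheta_*$&$1$&$q-p$\\
$\nu$&the maximum in \eqref{eq:nu}&$1$&$(q-p)/p$\\
\bottomrule
\end{tabular}
\end{center}
We have $\nu\le n_{p,q}$ in each column. In the first, \eqref{eq:bpq} gives
$\vartheta^{n_{p,q}}\le(q-1)\vartheta<b_{p,q}(\vartheta)$ for
$\vartheta\le\vartheta_*$, and $\vartheta^{n_{p,q}}<q/p<b_{p,q}(\vartheta)$
for $\vartheta\ge\vartheta_*$. Thus Theorem~\ref{thm:main} contains that
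result.

Theorem~1.2 of~\cite{CJTZ} concerns $D>0$. Its three intervals start at
$\alpha_H$ and end at $\alpha_H+qD/(p+1)+\varepsilon$ for $2\le q\le2p$, at
$\alpha_H+D+\varepsilon$ for $q>2p$, and at $\alpha_H+qD/(p+\nu)$ for $q<2$.
All three lie in \eqref{eq:alpha-interval}. The extension beyond the last
endpoint was left open in \cite[Remark~3.6 and Section~10]{CJTZ}. Small
values of $a$ with $aD<0$ are also left undecided there.

\subsection{Proof strategy}

We keep the framework of~\cite{CJTZ}. This consists of logarithmic
coordinates, H\"older's inequality in the outer integral, the pairing of
the displacements $t$ and $-t$, a tangent line in the $q$th power of the
function, and the absorption of long displacements by short ones.

In~\cite{CJTZ} the paired remainder is estimated as a whole. Most of the
work there concerns its optimal quadratic lower bound, whose coefficient
is shown to be strictly positive, to be continuous in the parameters, and
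to degenerate at a controlled rate as $t\downarrow0$. We need none of these
properties. We write the remainder as a multiple of $\Gain-b\Loss$, where the
\emph{gain} $\Gain$ comes from $t$, the \emph{loss} $\Loss$ comes from $-t$,
and $b$ is a known weight. The proof has three ingredients.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item Convexity of the $p$th power bounds $\Gain$ from below and $\Loss$ from
above by multiples of the same quadratic form. Both bounds have the same
order as $a\to0$, so $D=0$ needs no separate estimate.
\item One tangent-line inequality gives $\Gain\ge b\Loss$ for a range of
weights. We verify it by log-concavity if $m\le1$ and by a power
substitution if $m>1$. For short displacements it also holds with $2b$ in
place of $b$. Half of the gain is then left over, and this supplies the
positive term.
\item Cutting a displacement into equal steps shows that the positive term
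controls all long displacements.
\end{enumerate}

\subsection{Historical context}

For $p=q$, the sharp unweighted constant is due to Herbst~\cite{Herbst} when
$p=2$ and to Frank and Seiringer~\cite{FS} in general. Dyda and
Kijaczko~\cite{DK} treated two power weights. For $q\le p$,
Kijaczko~\cite{Kij} obtained the constant on the whole space and studied the
half-space, and Jin and Tang~\cite{JT} treated convex domains. For $p<q$ we
know of no earlier proof besides~\cite{CJTZ}.

Several steps below have earlier sources. The function $b_{p,q}$ and the
exponent $\nu$ for $q<2$ are from \cite[Propositions~3.4 and~3.5]{CJTZ}.
Identity \eqref{eq:psi-prime} is a form of the second-derivative computation
in \cite[Lemmas~3.1 and~5.1]{CJTZ}, and Lemmas~\ref{lem:upper}
and~\ref{lem:chain} are shorter substitutes for
\cite[Lemmas~2.1 and~4.1]{CJTZ}. The convexity inequality behind our power
substitution is that of \cite[Lemma~2.6]{FS}, a discrete Picone inequality
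in the sense of~\cite{BF}. Lemma~\ref{lem:quadratic} reproves a comparison
that is standard for Sobolev--Bregman forms~\cite{BJLP}; its symmetric
version goes back to Stroock and Varopoulos, see \cite[Section~2]{GK}. The
reduction to $a\ge0$ by inversion appears in~\cite{Kij}.

\subsection{Organization}

Section~\ref{sec:cylinder} passes to the cylinder and proves the upper bound
for the best constant. Section~\ref{sec:scalar} contains (a) and (b), and
Section~\ref{sec:chain} contains (c). Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:questions} comments on the
remaining weights.

\section{The logarithmic cylinder and the upper bound}\label{sec:cylinder}

\subsection{Cylindrical coordinates and reflection}

Give $\Cyl=\R\times\Sph$ the measure $\mathrm d\tau\dd\omega$. Put
$u(e^\tau\omega)=e^{-a\tau}v(\tau,\omega)$ and
\begin{equation}\label{eq:kernel}
 K_t(\omega,\sigma)=\frac{e^{(d+\beta)t}}{|\omega-e^t\sigma|^{d+sp}}
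 =\frac{e^{Dt/2}}{(2\cosh t-2\,\omega\cdot\sigma)^{(d+sp)/2}}.
\end{equation}
This kernel is symmetric in $\omega,\sigma$ and satisfies
$K_{-t}=e^{-Dt}K_t$. Its mass $k(t)=\int_{\Sph}K_t(\omega,\sigma)\dd\sigma$
is independent of $\omega$ and finite for $t\ne0$.

Substitute $x=e^\tau\omega$, $y=e^{\tau+t}\sigma$ and $z=e^t\sigma$. Since
$\alpha=\alpha_H+qa$, the powers of $e^\tau$ cancel, and
\begin{equation}\label{eq:cylinder}
 \E[u]=\int_\Cyl\Aa[v]^{q/p},\qquad \Pp[u]=\int_\Cyl|v|^q,\qquad
 J_{a,\beta}=\int_\R k(t)|1-e^{-at}|^p\dd t,
\end{equation}
where
\[
 \Aa[v](\tau,\omega)=\int_\R\int_{\Sph}K_t(\omega,\sigma)
 \bigl|v(\tau,\omega)-e^{-at}v(\tau+t,\sigma)\bigr|^p\dd\sigma\dd t.
\]
By \eqref{eq:kernel}, the reflection $(\tau,t)\mapsto(-\tau,-t)$ changes
$(D,a)$ into $(-D,-a)$. Hence the best constant and the candidate are both
unchanged under
\begin{equation}\label{eq:reflection}
 (\beta,D,a)\longmapsto(sp-d-\beta,-D,-a).
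\end{equation}
This map also preserves \eqref{eq:parameters} and admissibility.

\subsection{Cutoffs of the homogeneous power}

\begin{lemma}[Upper bound]\label{lem:upper}
If $a$ is admissible, then
$H_{\alpha_H+qa,\beta}\le J_{a,\beta}^{q/p}<\infty$.
\end{lemma}

\begin{proof}
Fix $0\ne\zeta\in C_c^\infty(\R)$ and put $M=\|\zeta'\|_q/\|\zeta\|_q$. For
$R\ge1$ let $u_R$ correspond to $v(\tau,\omega)=\zeta(\tau/R)$. Then
$\|v-v(\cdot+t)\|_q\le M|t|R^{-1}\|v\|_q$. Minkowski's integral inequality
in $L^{q/p}(\Cyl)$ gives
\[
 \left(\frac{\E[u_R]}{\Pp[u_R]}\right)^{p/q}
 \le\int_\R k(t)\frac{\|v-e^{-at}v(\cdot+t)\|_q^p}{\|v\|_q^p}\dd t
 \le\int_\R k(t)\Bigl(|1-e^{-at}|+\frac{M|t|}{R}e^{-at}\Bigr)^p\dd t.
\]
For $R=1$ the last integral equals
\[
 \int_{\R^d}\Bigl(\bigl|1-|z|^{-a}\bigr|+M|z|^{-a}\bigl|\log|z|\bigr|\Bigr)^p
 \frac{|z|^\beta}{|e_1-z|^{d+sp}}\dd z.
\]
It converges at $e_1$ because $s<1$, and at zero and infinity because
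$\beta$ and $\beta-pa$ lie in $(-d,sp)$. Now let $R\to\infty$ and use
dominated convergence.
\end{proof}

\section{Gain, loss, and a supporting line}\label{sec:scalar}

In this section $U,V\ge0$ are functions on an arbitrary measure space, with
$\int U^q=\int V^q<\infty$. For $0<\vartheta<1$ put
\[
 h=1-\vartheta,\qquad Z=\frac{(U-\vartheta V)_+}{h},
\]
and define the gain and the loss by
\begin{equation}\label{eq:gain-loss}
 \Gain=\int U^m(Z^p-U^p),\qquad \Loss=\int V^m(V^p-Z^p).
\end{equation}
Both are finite by H\"older's inequality, and both vanish if $U=V$. No sign
is assumed for $\Loss$.

\subsection{Separate bounds for the two terms}

\begin{lemma}[Quadratic bounds]\label{lem:quadratic}
There are $c,C>0$, depending only on $p$ and $q$, such that
\[
 h\Gain\ge c\,\vartheta\int(U^{q/2}-V^{q/2})^2,\qquad
 h\Loss\le C\int(U^{q/2}-V^{q/2})^2.
\]
\end{lemma}

\begin{proof}
For $0<r<q$ let $\phi(r)=\int(U^q-U^{q-r}V^r)$. Apply
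$Z^p-W^p\ge pW^{p-1}(Z-W)$ with $W=U$ and with $W=V$. Since
$h(Z-U)\ge\vartheta(U-V)$ and $h(Z-V)\ge U-V$, we obtain
\[
 h\Gain\ge p\vartheta\int U^{q-1}(U-V)=p\vartheta\,\phi(1),\qquad
 h\Loss\le p\int V^{q-1}(V-U)=p\,\phi(q-1).
\]
The function $\phi$ is nonnegative by H\"older's inequality, and it is
concave because $U^{q-r}V^r$ is convex in $r$. Therefore
$\phi(r)\ge q^{-1}\min\{r,q-r\}\phi(r')$ for all $r,r'\in(0,q)$. Thus
$\phi(1)$ and $\phi(q-1)$ are both comparable to
$\phi(q/2)=\frac12\int(U^{q/2}-V^{q/2})^2$.
\end{proof}

\subsection{Comparison of the two terms}

\begin{lemma}[The gain dominates the loss]\label{lem:compare}
The inequality $\Gain\ge b\Loss$ holds in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $0\le b\le\vartheta^\nu$.
\item $0\le b\le B$ and $\vartheta\ge\vartheta_B$. Here $B>0$ is arbitrary,
and $\vartheta_B\in[\frac12,1)$ depends only on $p,q,B$.
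\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reduction to one variable.} This step is also valid for $p=1$. Let
\[
 f(x)=(x^{1/q}-\vartheta)_+^p\,(x^{m/q}+b),\qquad x\ge0.
\]
Suppose that $f$ lies above its tangent line at $x=1$. Taking $x=(U/V)^q$
and multiplying by $V^q$ gives
\[
 h^pZ^p(U^m+bV^m)\ge h^p(1+b)V^q+f'(1)(U^q-V^q),
\]
and by continuity this also holds where $V=0$. The last term has integral
zero, so integration yields $\Gain\ge b\Loss$.

The function $f$ is continuous and vanishes for $x\le\vartheta^q$. For
$x>\vartheta^q$ we have $qf'(x)=\psi(\vartheta x^{-1/q})>0$, where, with
$\lambda=b\vartheta^{-m}$,
\begin{align}
 \psi(y)&=(1-y)^{p-1}\bigl[p(1+\lambda y^m)+m(1-y)\bigr],\label{eq:psi}\\
 \psi'(y)&=-p(1-y)^{p-2}
 \bigl[(p-1)(1+\lambda y^m)+m(1-y)(1-\lambda y^{m-1})\bigr].
 \label{eq:psi-prime}
\end{align}
It therefore suffices to prove
\begin{equation}\label{eq:crossing}
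 \psi\ge\psi(\vartheta)\quad\text{on }(0,\vartheta),\qquad
 \psi\le\psi(\vartheta)\quad\text{on }(\vartheta,1),
\end{equation}
for then $f(x)-f'(1)x$ is nonincreasing on $[0,1]$ and nondecreasing on
$[1,\infty)$.

\smallskip\noindent
\emph{Part \textup{(i)} for $m\le1$.} The bracket in \eqref{eq:psi} is
positive and concave, so $\log\psi$ is concave on $[0,1)$. Hence
\eqref{eq:crossing} follows from $\psi(\vartheta)\le\psi(0)$. This condition
reads $h^{p-1}(q-m\vartheta+pb)\le q$, that is, $b\le b_{p,q}(\vartheta)$. It
holds because $\vartheta^\nu\le b_{p,q}(\vartheta)$, by \eqref{eq:nu} if
$q<2$ and by \eqref{eq:bpq} if $q\ge2$.

\smallskip\noindent
\emph{Part \textup{(i)} for $m>1$.} Let $\gamma=\min\{p,m\}>1$, so that
$\nu=m/\gamma$. From $U\le\vartheta V+hZ$ and convexity we get
$U^\gamma\le\vartheta V^\gamma+hZ^\gamma$, and hence
\[
 \frac{(U^\gamma-\vartheta V^\gamma)_+}{h}\le Z^\gamma.
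\]
Consequently the substitution
\[
 (U,V,p,q)\longmapsto(U^\gamma,V^\gamma,p/\gamma,q/\gamma),
\]
with $\vartheta$ and $b$ unchanged, does not increase $\Gain$ and does not
decrease $\Loss$. It also preserves $\int U^q=\int V^q$. The new exponents
satisfy $p\ge1$, $m\ge1$ and $b\le\vartheta^m$, so that $\lambda\le1$. Both
terms in the bracket in \eqref{eq:psi-prime} are then nonnegative. Thus
$\psi$ is nonincreasing, and \eqref{eq:crossing} holds.

\smallskip\noindent
\emph{Part \textup{(ii)}.} For $\vartheta\ge\frac12$ we have
$\lambda\le2^mB$, so the bracket in \eqref{eq:psi-prime} is at least
$p-1-2^mBm(1-y)y^{m-1}$. Since $p>1$, there is $y_0=y_0(p,q,B)\in[\frac12,1)$
such that $\psi$ is nonincreasing on $[y_0,1)$. Moreover,
\[
 \psi\ge p(1-y_0)^{p-1}\quad\text{on }(0,y_0],\qquad
 \psi(\vartheta)\le(q+pB)(1-\vartheta)^{p-1}.
\]
So \eqref{eq:crossing} holds as soon as $\vartheta\ge y_0$ and
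$(q+pB)(1-\vartheta)^{p-1}\le p(1-y_0)^{p-1}$.
\end{proof}

\section{Control of long logarithmic displacements}\label{sec:chain}

For $g\in L^2(\Cyl)$ and $t>0$, put
\begin{equation}\label{eq:Delta}
 \Delta(t)=\int_\R\int_{\Sph}\int_{\Sph}
 |g(\tau,\omega)-g(\tau+t,\sigma)|^2\dd\sigma\dd\omega\dd\tau
 \le4|\Sph|\,\|g\|_2^2.
\end{equation}

\begin{lemma}[Subdivision into equal steps]\label{lem:chain}
For $\delta,\kappa>0$ there is $C=C(p,\delta,\kappa)$ such that
\[
 \int_0^\infty(1+t)e^{-\kappa t}\,t^{p-1}\Delta(t)\dd t
 \le C\int_0^\delta t^{p-1}\Delta(t)\dd t.
\]
\end{lemma}

\begin{proof}
For an integer $j\ge1$ and $\omega_0,\dots,\omega_j\in\Sph$,
\[
 |g(\tau,\omega_0)-g(\tau+jt,\omega_j)|^2
 \le j\sum_{i=1}^j|g(\tau+(i-1)t,\omega_{i-1})-g(\tau+it,\omega_i)|^2.
\]
Integration in $\tau,\omega_0,\dots,\omega_j$ gives
$\Delta(jt)\le j^2\Delta(t)$, and so
\[
 \int_0^{j\delta}t^{p-1}\Delta(t)\dd t
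 \le j^{p+2}\int_0^\delta t^{p-1}\Delta(t)\dd t.
\]
Splitting $(0,\infty)$ into the intervals $((j-1)\delta,j\delta]$ proves the
lemma with $C=\sum_{j\ge1}(1+j\delta)e^{-\kappa(j-1)\delta}j^{p+2}$.
\end{proof}

\section{Proof of the sharpness theorem}\label{sec:proof}

By Lemma~\ref{lem:upper}, only the lower bound
$\E[u]\ge J_{a,\beta}^{q/p}\Pp[u]$ remains. It is trivial for $a=0$, where
$J_{0,\beta}=0$. By \eqref{eq:reflection}, it suffices to prove it, for every
$\beta\in(-d,sp)$ and some $\eta>0$, when
\[
 0<a\le a_0+\eta,\qquad a_0=\frac{\max\{D,0\}}{p+\nu}.
\]
The smaller of the widths obtained for $\beta$ and $sp-d-\beta$ then serves
in \eqref{eq:interval}.

Fix an admissible $a_1>a_0$, put $\kappa=d+\beta-pa_1>0$, and let
$0<a\le a_1$. From now on, $c$ and $C$ denote positive constants that depend
only on $d,s,p,q,\beta$ and $a_1$. Passing from $u$ to $|u|$ does not increase
the quotient, so we may assume that $v\ge0$ and $\int_\Cyl v^q=1$.

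\subsection{Reduction to gain and loss}

For $t>0$ we apply Section~\ref{sec:scalar} on $\R\times\Sph\times\Sph$, with
\[
 \mathrm d\mu_t=K_t(\omega,\sigma)\dd\sigma\dd\omega\dd\tau,\qquad
 U=v(\tau,\omega),\qquad V=v(\tau+t,\sigma),\qquad\vartheta=e^{-at}.
\]
This is allowed because $\int U^q\dd\mu_t=\int V^q\dd\mu_t=k(t)$. Write
$\Gain_t$ and $\Loss_t$ for the quantities \eqref{eq:gain-loss}, put
$h=1-\vartheta$ and $b=e^{(pa-D)t}$, and define $\Delta$ by \eqref{eq:Delta}
with $g=v^{q/2}$.

H\"older's inequality gives $\E[u]^{p/q}\ge\int_\Cyl v^m\Aa[v]$. In this
integral the displacement $t$ contributes $K_tU^m|U-\vartheta V|^p$. The
displacement $-t$, taken from the base point $(\tau+t,\sigma)$, contributes
\[
 K_{-t}V^m|V-e^{at}U|^p=bK_tV^m|U-\vartheta V|^p.
\]
The same pairing applies to $J_{a,\beta}$ in \eqref{eq:cylinder}. By
Tonelli's theorem and $|U-\vartheta V|\ge hZ$,
\[
 \E[u]^{p/q}\ge\int_0^\infty h^p\int Z^p(U^m+bV^m)\dd\mu_t\dd t,\qquad
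 J_{a,\beta}=\int_0^\infty h^p\int(U^q+bV^q)\dd\mu_t\dd t.
\]
Both integrands are nonnegative and $J_{a,\beta}$ is finite, so we may
subtract:
\begin{equation}\label{eq:deficit}
 \E[u]^{p/q}-J_{a,\beta}\ge\int_0^\infty h^p(\Gain_t-b\Loss_t)\dd t.
\end{equation}

\subsection{Short displacements}

Let $\vartheta_4\ge\frac12$ be given by Lemma~\ref{lem:compare}(ii) with
$B=4$. Choose $\delta\in(0,1)$ so that $\vartheta\ge\vartheta_4$ and $b\le2$
whenever $0<t\le\delta$ and $0<a\le a_1$. For these $t$ the lemma gives
$\Gain_t\ge2b\Loss_t$, and hence $\Gain_t-b\Loss_t\ge\Gain_t/2$. We also have
$h\ge at\vartheta\ge at/2$, and $K_t\ge c$ by \eqref{eq:kernel}.
Lemma~\ref{lem:quadratic} therefore yields
\begin{equation}\label{eq:short}
 h^p(\Gain_t-b\Loss_t)\ge c\,(at)^{p-1}\Delta(t)\qquad(0<t\le\delta).
\end{equation}

\subsection{Long displacements and absorption}

For $t\ge\delta$ we have $|\omega-e^t\sigma|\ge(1-e^{-\delta})e^t$, so
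$bK_t\le Ce^{-(d+\beta-pa)t}\le Ce^{-\kappa t}$. Since $h\le at$,
Lemma~\ref{lem:quadratic} gives
\begin{equation}\label{eq:loss}
 h^pb\Loss_t\le C(at)^{p-1}e^{-\kappa t}\Delta(t)\qquad(t\ge\delta).
\end{equation}

Let $T\ge2$. We claim that there is $\eta\in(0,a_1-a_0]$, independent of $u$,
such that
\begin{equation}\label{eq:almost}
 \Gain_t\ge(1-T^{-1})\,b\Loss_t\qquad(0<t\le T,\ 0<a\le a_0+\eta).
\end{equation}
If $D>0$, then $b=\vartheta^\nu e^{(p+\nu)(a-a_0)t}$. Choose $\eta$ with
$(p+\nu)\eta T^2\le1$. Then $(1-T^{-1})b\le e^{-1/T}b\le\vartheta^\nu$, and
Lemma~\ref{lem:compare}(i) applies. If $D\le0$, then $a\le\eta$ and
$b\le B:=e^{(pa_1-D)T}$. Choose $\eta$ with $e^{-\eta T}\ge\vartheta_B$, and
Lemma~\ref{lem:compare}(ii) applies. This proves the claim.

Now let $0<a\le a_0+\eta$. For $t\le T$, \eqref{eq:almost} gives
$\Gain_t-b\Loss_t\ge-b\Loss_t/T$. For $t>T$ we use only $\Gain_t\ge0$, which
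is part of Lemma~\ref{lem:quadratic}. In both ranges \eqref{eq:loss} implies
\begin{equation}\label{eq:long}
 h^p(\Gain_t-b\Loss_t)
 \ge-C\,\frac{1+t}{T}\,(at)^{p-1}e^{-\kappa t}\Delta(t)\qquad(t\ge\delta).
\end{equation}
Insert \eqref{eq:short} and \eqref{eq:long} into \eqref{eq:deficit}, and
apply Lemma~\ref{lem:chain}:
\begin{equation}\label{eq:final}
 \E[u]^{p/q}-J_{a,\beta}
 \ge\Bigl(c-\frac CT\Bigr)a^{p-1}\int_0^\delta t^{p-1}\Delta(t)\dd t.
\end{equation}
The constants $c$ and $C$ do not depend on $T$, $a$ or $u$. Take
$T=\max\{2,2C/c\}$ and the corresponding $\eta$. The right side of
\eqref{eq:final} is then nonnegative, and Theorem~\ref{thm:main} is proved.
\qed

\begin{remark}[The class of functions]
The lower bound used no smoothness, so it holds for every measurable $u$
with $\Pp[u]<\infty$. Together with Lemma~\ref{lem:upper}, it shows that the
quotients of $u_R(x)=|x|^{-a}\zeta(R^{-1}\log|x|)$ converge to the best
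constant throughout \eqref{eq:interval}.
\end{remark}

\section{Further questions}\label{sec:questions}

The interval \eqref{eq:interval} cannot be replaced by the whole admissible
range. Let $\epsilon$ be the distance from $a$ to the boundary of that range.
For one fixed test function, the inner integral in $\E$ is
$O((1+|x|)^{-d-sp})$, so $H_{\alpha,\beta}=O(1/\epsilon)$ as
$\epsilon\downarrow0$. Restricting \eqref{eq:J} to $|z|<\frac12$ at the upper
end, or to $|z|>2$ at the lower end, gives $J_{a,\beta}\ge c/\epsilon$. Since
$q/p>1$, the candidate is too large for small $\epsilon$. A finer estimate of
$H_{\alpha,\beta}$ at these ends is the subject of a separate result,
\cite[Theorem~1.3]{CJTZ}.

Our proof does not locate the first weight at which sharpness fails. That
problem, and the question whether the set of sharp weights is an interval,
were posed in \cite[Section~10]{CJTZ} and are not settled here.

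\section*{Statements and Declarations}

\paragraph{Use of AI tools.}
This paper, including its proofs, was written by an AI assistant.

\end{document}
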